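\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\X}{\mathfrak X}
\newcommand{\Npro}{N_{\operatorname{pro}}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Locally graded groups whose subgroups are pronormal\\ or contained in the pro-norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}\quad
We characterize all locally graded groups in which each subgroup is pronormal or lies in the pro-norm. The insoluble ones are locally finite, so the list found by Ingrosso, Trombetti and Zitouni for locally c-graded groups is complete for locally graded groups. The soluble ones are described in both the periodic and the non-periodic case. We also answer a question of the same authors on subnormal defects.

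\medskip
\noindent{\it Mathematics Subject Classification \textnormal(2020\textnormal)}: 20E15, 20F19, 20F50, 20D10

\section{Introduction}

An element $g$ of a group $G$ \emph{pronormalizes} a subgroup $U$ if $U^g=U^j$ for some $j\in\gen{U,U^g}$, and $U$ is \emph{pronormal} if all elements of $G$ pronormalize it. Groups with only pronormal subgroups were determined by Peng \cite{Peng} in the finite case, by Kuzenny\u{\i} and Subbotin \cite{KS} in the locally soluble case, and by Robinson, Russo and Vincenzi \cite{RRV} in the locally graded case. Here \emph{locally graded} means that each non-trivial finitely generated subgroup has a proper subgroup of finite index. Some assumption of this kind is needed, since all subgroups of a Tarski monster are pronormal.

Larger classes arise when exceptions are allowed. For instance, Brescia, Ferrara and Trombetti \cite{BFT} studied soluble groups whose non-pronormal subgroups are abelian. Ingrosso, Trombetti and Zitouni \cite{ITZ} allow as exceptions the subgroups lying in the \emph{pro-norm} $\Npro(G)$, the set of elements that pronormalize all subgroups of $G$ (see \cite{BR}). We write $\X$ for the class of groups in which each subgroup is pronormal or contained in the pro-norm.

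The main theorem of \cite{ITZ} lists the \emph{insoluble} $\X$-groups that are \emph{locally c-graded}, meaning that the insoluble chief factors of finitely generated subgroups are locally finite. Its authors introduce this hypothesis because they cannot handle locally graded groups, and in particular cannot exclude infinite simple ones. For soluble $\X$-groups they give necessary conditions, and characterizations in special cases such as primary groups.

\medskip

In this paper both restrictions are removed. The first three results below together cover every locally graded group.

\begin{itemize}
\item A locally graded $\X$-group is locally finite or metabelian (Theorem \ref{dichotomy}). Hence the classification of insoluble $\X$-groups holds for all locally graded groups (Theorem \ref{main}), and no locally graded $\X$-group is infinite and simple (Corollary \ref{simple}).
\item The non-periodic locally graded $\X$-groups are determined (Theorem \ref{nonperiodic}). The non-abelian ones are central extensions of Frobenius groups with abelian kernel and finite cyclic complement.
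\item The periodic soluble $\X$-groups are characterized in terms of groups with only pronormal subgroups (Theorem \ref{periodic}; see Corollary \ref{finite} for finite groups).
\item In any $\X$-group, subnormal subgroups have defect at most $2$, and this is best possible (Theorem \ref{defect}). The bound in \cite{ITZ} is $7$, for locally graded groups, and Question 4.6 there asks for the optimal one.
\end{itemize}

The only result of \cite{ITZ} that our proofs rely on is the classification of locally finite insoluble $\X$-groups. We do not reprove it, and it is used only for Theorem \ref{main} and Corollary \ref{simple}.

\section{Preliminaries}

Let $\X_0$ be the class of groups all of whose subgroups are pronormal. Both $\X$ and $\X_0$ are closed under subgroups and quotients. We use two immediate observations, also basic in \cite{ITZ}. A subgroup contained in the pro-norm is an $\X_0$-group. If $G\in\X$ and the normal subgroup $K$ is not contained in $\Npro(G)$, then $G/K\in\X_0$.

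The \emph{norm} $N(G)$ is the intersection of the normalizers of all subgroups of $G$, and $\pi(G)$ is the set of primes that are orders of elements of $G$. A \emph{$T$-group} is a group whose subnormal subgroups are normal. We need the following known results.

\begin{itemize}
\item[(F1)] \cite{Peng,Rob68} For a finite group $G$ the following are equivalent: $G\in\X_0$; $G$ is a soluble $T$-group; for every Sylow subgroup $P$, all subgroups of $P$ are normal in $N_G(P)$.
\item[(F2)] \cite{Gas,Rob64} Let $G$ be a locally finite group whose finite subgroups are soluble $T$-groups, and put $L=\gamma_3(G)$. Then $G$ is a metabelian $T$-group, $L=[L,G]$ is abelian, all subgroups of $L$ are normal in $G$, $G/L$ is Dedekind, and $\pi(L)\cap\pi(G/L)=\emptyset$.
\item[(F3)] \cite{KS,RRV} Locally graded $\X_0$-groups are metabelian.
\item[(F4)] \cite{Rob65} A finitely generated soluble group whose subnormal subgroups have bounded defect is finite-by-nilpotent, and hence polycyclic.
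\end{itemize}

By \cite{KS}, a group as in (F2) lies in $\X_0$ exactly when each maximal $\pi(G/L)$-subgroup complements $L$. We shall not use this, but it makes the conditions involving $\X_0$ below explicit. Recall also that the power automorphisms of a periodic abelian group commute with all its automorphisms.

\begin{lem}\label{basic}
Let $U\leq G$, $g\in G$ and $J=\gen{U,U^g}$.
\begin{itemize}
\item[\textnormal{(1)}] If $g$ pronormalizes $U$ and $U$ is subnormal in $J$, then $U^g=U$.
\item[\textnormal{(2)}] If $j\in J$ and $gj^{-1}$ pronormalizes $U$, then so does $g$.
\item[\textnormal{(3)}] If $g$ pronormalizes $U$, $Y\trianglelefteq G$, and $J$ normalizes $U\cap Y$, then $g$ normalizes $U\cap Y$.
\item[\textnormal{(4)}] \textnormal{(Frattini argument)} If $U$ is pronormal and $U\leq K\trianglelefteq G$, then $G=N_G(U)K$.
\end{itemize}
\end{lem}
\begin{proof}
In (1) we have $U^J=J$, so $U=J$ and $U^g=U$. For (2), note that $\gen{U,U^{gj^{-1}}}\leq J$. In (3), if $U^g=U^j$ with $j\in J$, then $(U\cap Y)^g=U^j\cap Y=U\cap Y$. In (4), $J\leq K$ for every $g$.
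\end{proof}

\begin{theo}\label{defect}
Every subnormal subgroup of an $\X$-group has defect at most $2$, and this bound is attained.
\end{theo}
\begin{proof}
Let $G\in\X$, and let $\omega(G)$ be the Wielandt subgroup, the intersection of the normalizers of the subnormal subgroups of $G$. By Lemma \ref{basic} (1), $\Npro(G)\subseteq\omega(G)$, and a subnormal subgroup $U$ that is pronormal is normal. If $U$ is not pronormal, then $U\leq\omega(G)$, so $U\trianglelefteq\omega(G)\trianglelefteq G$.

In $\operatorname{Alt}(4)$ the subgroups of order $2$ have defect $2$. All other subgroups are normal or Sylow subgroups, so the Klein four-group is contained in the pro-norm and $\operatorname{Alt}(4)\in\X$.
\end{proof}

By (F4), \emph{finitely generated soluble $\X$-groups are finite-by-nilpotent and polycyclic}. This use of (F4) comes from \cite[Corollary 4.7]{ITZ}. The next lemma is also essentially in \cite{ITZ}; the short proof we give is in the style of Cappitt \cite{Cap}.

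\begin{lem}\label{nilp}
A nilpotent $\X$-group $G$ has class at most $2$, and is abelian if it is not periodic.
\end{lem}
\begin{proof}
By Lemma \ref{basic} (1), each element outside $N(G)$ generates a normal subgroup, and so is centralized by $G'$. If $N(G)\neq G$, these elements generate $G$. Otherwise $G$ is Dedekind. In both cases $G'\leq Z(G)$.

An infinite cyclic normal subgroup of a nilpotent group is central, so all elements of infinite order lie in $N(G)$. If $G$ is not periodic, they generate $G$. Then $G$ is a non-periodic Dedekind group, hence abelian.
\end{proof}

\begin{lem}\label{Text}
Let $M$ be a normal Hall subgroup of a finite group $G$. If $M$ and $G/M$ are $T$-groups and all normal subgroups of $M$ are normal in $G$, then $G$ is a $T$-group.
\end{lem}
\begin{proof}
If $V$ is subnormal in $G$, then $V\cap M$ and $VM$ are normal in $G$. Moreover, $V/(V\cap M)$ is a subnormal Hall subgroup of $VM/(V\cap M)$, and so is characteristic in it.
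\end{proof}

\section{The periodic soluble case}

Periodic soluble groups are locally finite. The pro-norm of an arbitrary group need not be a subgroup \cite{BR}, so we deal with this point first.

\begin{lem}\label{subgroup}
If $G$ is a periodic soluble $\X$-group, then $\Npro(G)$ is a normal subgroup of $G$.
\end{lem}
\begin{proof}
Let $W$ be the normal subgroup generated by $\Npro(G)$. A finite subgroup generated by elements of $\Npro(G)$ is a $T$-group by Lemma \ref{basic} (1). Thus (F2) applies to $W$. Put $L=\gamma_3(W)$ and let $U\leq W$. We claim that the elements of $W$ pronormalizing $U$ form the subgroup $N_W(U)L$.

Since $UL\trianglelefteq W$, any such element lies in $N_W(U)UL=N_W(U)L$. For the converse it suffices to show that each $a\in L$ pronormalizes $U$. Factoring out $U\cap L$, we may assume that $U$ acts coprimely on the finite group $\gen a$. Write $a=a_1a_2$ with $a_1\in C_{\gen a}(U)$ and $a_2\in[\gen a,U]$. Then $U^a=U^{a_2}$, and $a_2\in\gen{[a,u]:u\in U}\leq\gen{U,U^a}$. This proves the claim.

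The subgroup $N_W(U)L$ contains $\Npro(G)$, so it equals $W$. Thus $W$ pronormalizes its own subgroups. All other subgroups of $G$ are pronormal, so $W=\Npro(G)$.
\end{proof}

\begin{lem}\label{pairs}
Let $F$ be a finite soluble group, and $W$ a normal subgroup which is a $T$-group. Suppose that every subgroup not contained in $W$ is pronormal in $F$, and put $\sigma=\pi(F/W)$. Then $\gamma_3(W)$ is a $\sigma'$-group, $F$ has a normal Hall $\sigma'$-subgroup $N$, and $F/N$ is a $T$-group or has prime power order.
\end{lem}
\begin{proof}
{\it Step \textnormal{(a)}}\quad {\it Let $P$ be a Sylow $p$-subgroup, where $p\in\sigma$, and let $y\in N_F(P)$ be a $p'$-element not centralizing $P$. Then $P$ is abelian, $y$ induces a power automorphism on $P$, and $[P,y]=P$.}

Choose a maximal subgroup $P_1$ of $P$ containing $P\cap W$. For $x\in P\setminus P_1$, the subgroup $\gen x$ is pronormal and subnormal in $N_F(P)$, hence normal in it. These elements generate $P$ and are centralized by $P'$, so $P'\leq Z(P)$.

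In the vector space $V=P/\Phi(P)$, every vector outside the hyperplane $V_1=P_1/\Phi(P)$ is an eigenvector of $y$. Suppose two of them, $v$ and $w$, have different eigenvalues. Then $p$ is odd, and one of $v+w$, $v-w$ lies outside $V_1$ without being an eigenvector, which is impossible. So $y$ acts on $V$ as a scalar $\lambda$. Since $y$ is a $p'$-element acting non-trivially on $P$, we have $\lambda\neq1$, and hence $[P,y]=P$.

Let $x_1,x_2\in P\setminus P_1$. Then $x_1^y=x_1^k$ and $x_2^y=x_2^l$ with $k\equiv l\equiv\lambda\pmod p$. The commutator $c=[x_1,x_2]$ lies in $\gen{x_1}$, so $c^k=c^y=c^{kl}$. Since $p$ does not divide $k(l-1)$, we get $c=1$, and $P$ is abelian. Finally, let $\alpha$ be the power automorphism of $P$ of $p'$-order that induces $\lambda$ on $V$. Then $y\alpha^{-1}$ is a $p'$-automorphism acting trivially on $V$, so $y$ acts on $P$ as $\alpha$.

\medskip
\noindent{\it Step \textnormal{(b)}}\quad {\it $L=\gamma_3(W)$ is a $\sigma'$-group.}

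Suppose $p\in\sigma\cap\pi(L)$. Let $L_p$ be the $p$-component of $L$, and $P$ a Sylow $p$-subgroup of $F$. By (F2), $L_p=P\cap W<P$ and $C=C_W(L_p)$ is a proper subgroup of $W$. Since $W$ induces power automorphisms on $L_p$, we have $[W,P]\leq C$. Now $P$ acts coprimely on $W/L_p$ and trivially on $W/C$. So there is $y\in W\setminus C$ with $[P,y]\leq L_p$. As $W/C$ is a $p'$-group, we may replace $y$ by its $p'$-part. Then $y$ normalizes $P$, does not centralize it, and $[P,y]<P$. This contradicts Step (a).

\medskip
Since $W/L$ is Dedekind, $W$ has a normal Hall $\sigma'$-subgroup $N\geq L$, and this is a normal Hall subgroup of $F$. Passing to $F/N$, we may assume that $\pi(F)=\sigma$ and $W$ is Dedekind. If all Sylow subgroups of $F$ are Dedekind, then $F$ is a $T$-group by Step (a) and (F1). So let $P$ be a non-Dedekind Sylow $p$-subgroup. Then $N_F(P)=PC_F(P)$ by Step (a), and $P_0=P\cap W$ is normal in $F$.

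\medskip
\noindent{\it Step \textnormal{(c)}}\quad {\it Every $p'$-element of $F$ centralizes $P_0$.}

By coprime action it is enough to show that each chief factor $Y/Z$ of $F$ with $Y\leq P_0$ is central. Put $C=C_F(Y/Z)$, so $P_0\leq C$. If $P\leq C$, then $F=CN_F(P)=C$, as required.

Suppose that $p$ divides $|F:C|$. Since $O_p(F/C)$ is trivial, $E/C=O_{p'}(F/C)$ is not. Let $R$ be a Hall $p'$-subgroup of $E$. Then $E=CR$ and $F=CN_F(R)$, so $N_F(R)$ contains a $p$-element $x\notin C$. The $p$-elements of $W$ lie in $P_0$, so $x\notin W$. Hence $\gen x$ is pronormal, and therefore normal in the $p$-group $\gen xY$. It follows that
\[
[Y,x]\leq\gen x\cap Y\leq N_Y(R)=C_Y(R).
\]
But $C_{Y/Z}(R)=C_{Y/Z}(E)$ is a proper $F$-invariant subgroup of $Y/Z$, so it is trivial. Thus $[Y,x]\leq Z$ and $x\in C$, a contradiction.

\medskip
\noindent{\it Step \textnormal{(d)}}\quad {\it $F$ is a $p$-group.}

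Let $X$ be a non-normal subgroup of $P$. It is not pronormal, so $X\leq P_0$. If $F\neq P$, then there is a $p'$-element $y\notin W$, because $\pi(F)=\sigma$. By Step (c), $U=\gen{X,y}=X\times\gen y$. This subgroup is pronormal, and $U\cap P_0=X$. All conjugates of $U$ lie in $P_0C_F(P_0)$, which normalizes $X$ because $P_0$ is Dedekind. Lemma \ref{basic} (3) gives $X\trianglelefteq F$, a contradiction.
\end{proof}

Condition (3) in the next theorem is modelled on \cite[Lemma 3.10]{ITZ}, which treats finite groups with a given abelian normal Hall subgroup.

\begin{theo}\label{periodic}
A periodic soluble group $G$ belongs to $\X$ if and only if it has normal subgroups $N\leq W$ with the following properties.
\begin{itemize}
\item[\textnormal{(1)}] $W\in\X_0$ and $\pi(N)\cap\pi(G/N)=\emptyset$.
\item[\textnormal{(2)}] Either $G/N\in\X_0$, or $G/N$ is a $p$-group in which each element outside $W/N$ generates a normal subgroup.
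\item[\textnormal{(3)}] If $x\in G\setminus W$ has prime power order, then $N_G(\gen x)$ normalizes every normal subgroup of $N$ that is normalized by $x$.
\item[\textnormal{(4)}] If $x\in G\setminus W$ has prime power order, then $N_G(\gen x)/\gen x\in\X_0$.
\end{itemize}
One can take $W=\Npro(G)$. If $G$ is finite, then \textnormal{(4)} follows from \textnormal{(1)--(3)}.
\end{theo}
\begin{proof}
{\it Necessity.}\quad Put $W=\Npro(G)$, a normal $\X_0$-subgroup by Lemma \ref{subgroup}, and let $\sigma=\pi(G/W)$. Lemma \ref{pairs} applies to $F$ and $F\cap W$ for every finite subgroup $F$. A prime in $\sigma\cap\pi(\gamma_3(W))$ would divide both $|F:F\cap W|$ and $|\gamma_3(F\cap W)|$ for some such $F$. So $\gamma_3(W)$ is a $\sigma'$-group. Let $N/\gamma_3(W)$ be the $\sigma'$-component of the Dedekind group $W/\gamma_3(W)$. Then $N$ is a normal $\sigma'$-subgroup of $G$ and $G/N$ is a $\sigma$-group, so (1) holds.

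Given a finite subgroup $F$, choose a finite $F_1\geq F$ such that $\sigma_1=\pi(F_1/(F_1\cap W))$ contains $\pi(FN/N)$. If $N_1$ is the normal Hall $\sigma_1'$-subgroup of $F_1$, then $F\cap N_1=F\cap N$, so $FN/N$ embeds in $F_1/N_1$. Thus each finite subgroup of $G/N$ is a $T$-group or has prime power order.

If $G/N$ is a $p$-group, then its pronormal cyclic subgroups are normal by Lemma \ref{basic} (1), and (2) holds. Otherwise all finite subgroups of $G/N$ are $T$-groups, and so is $G/N$ by (F2). The subgroups of the Dedekind group $W/N$ are then normal in $G/N$, and all other subgroups are pronormal. Again (2) holds.

Let $x\notin W$ have prime power order, so that $\gen x\cap N=\{1\}$. Every subgroup containing $x$ is pronormal, which gives (4). Let $X\trianglelefteq N$ be normalized by $x$, and put $U=\gen xX$. Then $U\cap N=X$. For $g\in N_G(\gen x)$, the subgroup $\gen{U,U^g}\leq\gen xN$ normalizes $X$. So (3) follows from Lemma \ref{basic} (3).

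\medskip
\noindent{\it Sufficiency.}\quad We show that every subgroup $U\not\leq W$ is pronormal. Since $W\in\X_0$, it will follow that $W\subseteq\Npro(G)$, and so that $G\in\X$.

If $G/N\in\X_0$, put $R/N=\gamma_3(G/N)$; otherwise put $R=N$. In both cases $R/N$ is abelian, its subgroups are normal in $G/N$, and $\gen xR\trianglelefteq G$ for all $x\notin W$. Set
\[
E=R\cap W,\qquad D=C_E(N')\cap C_E(N/N').
\]
Since $W$ is a metabelian $T$-group, it induces power automorphisms on the abelian groups $N'$ and $N/N'$. Hence $[E,G]\leq D$. The normal subgroup $D$ centralizes each factor of the series $\{1\}\leq N'\leq N\leq E$, so it is nilpotent. Thus $D=D_1\times D_2$, where $D_1=D\cap N$ and $D_2$ is the $\pi(N)'$-component. Subgroups of $D_1$ are subnormal in $N$, hence normal in $N$. Subgroups of $D_2$ are normal in $G$, because $D_2$ is $G$-isomorphic to a subgroup of $R/N$.

Choose $x\in U\setminus W$ of prime power order, taking $x\in R$ if $U\cap R\not\leq W$, and put $C=N_G(\gen x)$. We check that $\gen x$ is pronormal in $G$. Let $g\in G$. By (2), $\gen xN/N$ is pronormal in $G/N$, so by Lemma \ref{basic} (2) we may assume that $\gen x^g\leq\gen xN$. Then $\gen x$ and $\gen x^g$ are Sylow subgroups of the finite group they generate, and so are conjugate in it.

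Next, $K=\gen x(U\cap E)$ is normal in $U$. Indeed, if $x\in R$, then $\gen xE\trianglelefteq G$ and $K=U\cap\gen xE$. If $x\notin R$, then $U\cap R=U\cap E$ and $K=U\cap\gen xR$. Put $X=[U\cap E,\gen x]$, so that $X$ and $\gen xX$ are normal in $K$. Two applications of the Frattini argument give
\[
U=(U\cap C)K=(U\cap C)X.
\]
Now $X\leq D$, so $X=(X\cap D_1)\times(X\cap D_2)$. The first factor is normal in $N$ and normalized by $x$, and the second is normal in $G$. By (3), $C$ normalizes $X$.

Let $g\in G$. To show that $g$ pronormalizes $U$ we use Lemma \ref{basic} (2) twice. Since $\gen x\leq U$ is pronormal, we may assume that $g\in C$. Since $U\cap C$ is pronormal in $C$ by (4), we may further assume that $g\in C$ normalizes $U\cap C$. Then $g$ normalizes $(U\cap C)X=U$, and we are done.

\medskip
\noindent{\it The finite case.}\quad Assume (1)--(3), with $G$ finite, and let $x$ be as in (4). Put $C=N_G(\gen x)$, $L=\gamma_3(N)$ and $M=C\cap N=C_N(x)$. The factors of the series
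\[
\gen x\leq\gen x(M\cap L)\leq\gen xM\leq C
\]
have pairwise coprime orders, and the first two are Dedekind. The third is isomorphic to $CN/\gen xN$, which is a $T$-group by (2). (If $G/N$ is a $p$-group, each subgroup containing $xN$ is generated by elements outside $W/N$, and so is normal.)

By (3), each subgroup of $M\cap L$ is normal in $C$. If $M\cap L\leq V\leq M$, then $C$ normalizes $VL$ by (3), and so it normalizes $VL\cap M=V$. Applying Lemma \ref{Text} twice, we see that $C/\gen x$ is a $T$-group, and (4) follows from (F1).
\end{proof}

\begin{cor}\label{finite}
A finite soluble group $G$ belongs to $\X$ if and only if $G=Q\ltimes N$, where $(|Q|,|N|)=1$, $N$ is a $T$-group, and one of the following holds.
\begin{itemize}
\item[\textnormal{(a)}] $Q$ is a $T$-group, and for each $x\in Q$ of prime power order, either $x$ normalizes all normal subgroups of $N$, or every $x$-invariant normal subgroup of $N$ is normalized by $N_Q(\gen x)$.
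\item[\textnormal{(b)}] $Q$ is a $p$-group, and for each $x\in Q$, either $x\in N(Q)$ and $x$ normalizes all normal subgroups of $N$, or $\gen x\trianglelefteq Q$ and every $x$-invariant normal subgroup of $N$ is normal in $G$.
\end{itemize}
\end{cor}
\begin{proof}
Let $G\in\X$. Take $N$ and $W=\Npro(G)$ as in Theorem \ref{periodic}, and let $Q$ be a complement to $N$. Elements of $Q\cap W$ satisfy the first alternative by Lemma \ref{basic} (1). The other elements satisfy the second by conditions (2) and (3) of the theorem.

Conversely, let $Q_0$ consist of the elements of $Q$ that normalize all normal subgroups of $N$ and, in case (b), lie in $N(Q)$. Then $Q_0$ is normal in $Q$ and is a $T$-group. So $W=Q_0N$ is normal in $G$ and is a $T$-group by Lemma \ref{Text}. An element of prime power order outside $W$ is conjugate to some $x\in Q\setminus Q_0$, and $N_G(\gen x)\leq N_Q(\gen x)N$. Hence conditions (1)--(3) of Theorem \ref{periodic} hold.
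\end{proof}

\section{The non-periodic case}

The obstacle to working with locally graded groups is that normal subgroups of finitely generated groups need not be finitely generated. We get around it by the method that Robinson, Russo and Vincenzi \cite{RRV} used for $\X_0$-groups, which goes back to Milnor \cite{Mil}. In an $\X_0$-group no subgroup properly contains one of its conjugates. In an $\X$-group such a subgroup would lie in the pro-norm, and this is enough to exclude it.

\begin{lem}\label{milnor}
Let $F$ be a finitely generated locally graded $\X$-group. If $D\trianglelefteq F$ and $F/D$ is polycyclic, then $D$ is finitely generated.
\end{lem}
\begin{proof}
Let $x,g\in F$ and $H=\gen{x^{g^i}:i\geq0}$, so $H^g\leq H$. Suppose $H^g<H$. By Lemma \ref{basic} (1), $H$ is not pronormal. So $H$ lies in the pro-norm, and is metabelian by (F3). Then $\gen x^{\gen g}$, the union of the chain $H<H^{g^{-1}}<H^{g^{-2}}<\ldots$, is metabelian too. Hence $\gen{x,g}$ is a soluble $\X$-group, and so is polycyclic. This is impossible, since the chain is strictly increasing.

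Thus $H^g=H$, and the same holds with $g^{-1}$ in place of $g$. So for some $n$ the element $x$ lies in both $\gen{x^g,\ldots,x^{g^n}}$ and $\gen{x^{g^{-1}},\ldots,x^{g^{-n}}}$. It follows that $\gen x^{\gen g}$ is generated by the $x^{g^i}$ with $|i|\leq n$.

By induction along a series of $F/D$ with cyclic factors, we may assume that $F/D$ is infinite cyclic. Then $F=\gen{g,x_1,\ldots,x_r}$ with $x_i\in D$, and $D$ is generated by the finitely generated subgroups $\gen{x_i}^{\gen g}$.
\end{proof}

\begin{theo}\label{cbf}
Every finitely generated locally graded $\X$-group $F$ is centre-by-finite.
\end{theo}
\begin{proof}
We first show that $F$ is polycyclic-by-finite. We may assume that $F$ is insoluble. By (F3), $F'''$ is not contained in the pro-norm. So the soluble group $F/F'''$ lies in $\X_0$ and is metabelian. Hence $D=F''$ is perfect and non-trivial.

As $F/D$ is polycyclic, $D$ is finitely generated by Lemma \ref{milnor}. Being locally graded, $D$ has a proper characteristic subgroup $E$ of finite index. The group $F/E$ is polycyclic-by-finite and insoluble, so $F/E\notin\X_0$ by (F3). Therefore $E\subseteq\Npro(F)$ and $E$ is metabelian. Since $E$ is finitely generated, it is polycyclic, and $F$ is polycyclic-by-finite.

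A polycyclic subgroup of finite index is finite-by-nilpotent and residually finite. So $F$ has a torsion-free nilpotent normal subgroup $A$ of finite index, and $A$ is free abelian by Lemma \ref{nilp}. If $A$ is not central, some $g\in F$ induces on $A$ an automorphism of prime order $p$. For each $k$, the group $\gen gA/A^{p^k}$ is a central extension of a finite $p$-group, so it is nilpotent. By Lemma \ref{nilp}, $[A,g,g]\leq A^{p^k}$ for all $k$, and thus $[A,g,g]=\{1\}$. Then $[a,g]^p=[a,g^p]=1$ for all $a\in A$. So $g$ centralizes $A$, a contradiction.
\end{proof}

\begin{lem}\label{fg}
Let $F$ be an infinite non-abelian finitely generated locally graded $\X$-group. Then $F'$ is finite, abelian and not central. If $t\in F$ does not centralize $F'$, then $C_F(t)$ is abelian, $F=C_F(t)\ltimes F'$, and every $t$-invariant subgroup of $F'$ is normal in $F$.
\end{lem}
\begin{proof}
By Theorem \ref{cbf} and Schur's theorem, $F'$ is finite and $F$ has a central element $z$ of infinite order. We first prove:
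\[
\text{if $s,g\in F$, $s^g\neq s$ and $[s,s^g]=1$, then $s\in\Npro(F)$ and $g\notin\Npro(F)$.}\tag{$*$}
\]
Multiplying by a central element does not affect membership in the pro-norm. So, replacing $s$ by $sz$ if necessary, we may assume that $s$ has infinite order. Then $s^g\neq s^{-1}$ because $F'$ is finite, and hence $\gen s^g\neq\gen s$. As $\gen{s,s^g}$ is abelian, $g$ does not pronormalize $\gen s$. Both assertions of $(*)$ follow.

\medskip
\noindent{\it Step \textnormal{(a)}}\quad {\it $F$ is soluble.}

Otherwise $F$ has a non-trivial finite perfect subgroup $S$. Each Sylow subgroup $P$ of $S$ is abelian, by Lemma \ref{nilp} applied to $P\gen z$. By transfer, $P\cap S'\cap Z(N_S(P))=\{1\}$ (see \cite[Theorem 5.18]{Isa}). So no non-trivial element of $P$ is central in $N_S(P)$. By $(*)$, all elements of $S$ of prime power order lie in $\Npro(F)$. But if $P\neq\{1\}$, then some element of $N_S(P)$ of prime power order acts non-trivially on $P$. This contradicts $(*)$.

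\medskip
Let $V$ be the Fitting subgroup of $F$. It contains $Z(F)$, so it has finite index and is abelian by Lemma \ref{nilp}. Also $V=C_F(V)$, and $V\neq F$. By $(*)$, no element $t\notin V$ lies in the pro-norm. Hence every subgroup not contained in $V$ is pronormal. By $(*)$ again, an element $t\notin V$ commutes with none of its other conjugates; in particular, $N_F(\gen t)=C_F(t)$.

\medskip
\noindent{\it Step \textnormal{(b)}}\quad {\it $F/V$ is abelian, and $F=C_F(t)V$ for every $t\notin V$.}

If $t\notin V$ and $\gen tV\trianglelefteq F$, then the Frattini argument gives $F=C_F(t)V$, so $tV$ is central in $F/V$. This applies whenever $tV$ is a non-trivial element of the Fitting subgroup of $F/V$, since $\gen tV$ is then subnormal and pronormal. So the soluble group $F/V$ has central Fitting subgroup, and is abelian. The argument now applies to all $t\notin V$.

\medskip
\noindent{\it Step \textnormal{(c)}}\quad {\it If $t\notin V$, then $B=C_F(t)$ is abelian and $F=B\ltimes F'$.}

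Let $a\in B\cap V$ and $b\in B$. The element $(ta)^b=ta^b$ commutes with $ta\notin V$, so $a^b=a$. Thus $B\cap V\leq Z(B)$ and $B$ is nilpotent. It contains $z$, so it is abelian.

The subgroups $V_0=[V,t]$ and $\gen tV_0$ are normal in $F=BV$. The Frattini argument gives $F=BV_0$, and so $V_0=F'$. Moreover, $V=(B\cap V)V_0$, so $V_0=[V_0,t]$. The endomorphism $a\mapsto[a,t]$ of the finite group $V_0$ is surjective, hence injective. Thus $B\cap F'=\{1\}$.

\medskip
It follows that $F'$ is abelian and $C_F(F')=V\neq F$. Finally, let $t\notin V$ normalize $X\leq F'$. Then $U=\gen tX$ is pronormal and $U\cap F'=X$. All conjugates of $U$ lie in $\gen tF'$, which normalizes $X$. So $X\trianglelefteq F$ by Lemma \ref{basic} (3).
\end{proof}

\begin{theo}\label{nonperiodic}
A non-periodic locally graded group $G$ belongs to $\X$ if and only if $G=B\ltimes A$, where
\begin{itemize}
\item[\textnormal{(1)}] $A$ is periodic abelian, $B$ is abelian, and $B/C_B(A)$ is finite cyclic\textnormal;
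\item[\textnormal{(2)}] if $b\in B\setminus C_B(A)$, then $C_A(b)=\{1\}$ and every $b$-invariant subgroup of $A$ is normal in $G$.
\end{itemize}
\end{theo}
\begin{proof}
Let $G\in\X$. If $G$ is abelian, take $A=\{1\}$. Otherwise $G$ is the directed union of subgroups $F$ as in Lemma \ref{fg}. So $A=G'$ is periodic abelian and not central. Let $t$ be any element not centralizing $A$. For all large enough $F$ we have $t\in F\setminus C_F(F')$. Hence $C_G(t)$ is abelian, $G=C_G(t)\ltimes A$, and every $t$-invariant subgroup of $A$ is normal in $G$.

Fix one such $t$ and put $B=C_G(t)$. Then (2) holds. For large $F$ the finite subgroup $F'$ is $t$-invariant, so $A$ contains a finite minimal normal subgroup of $G$. By (2), the abelian group $B/C_B(A)$ acts faithfully and irreducibly on it, and so is finite cyclic.

\medskip
Conversely, assume (1) and (2), and let $b\in B\setminus C_B(A)$. For $x\in A$, the subgroup $Y=\gen x^{\gen b}$ is finite, and $y\mapsto[y,b]$ is injective on $Y$. So $Y=[Y,b]=\gen{[x,b]}^{\gen b}$. This shows that all elements of $bA$ are conjugate to $b$, and that
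\[
x\in\gen{b,b^x}\quad\text{for all }x\in A.
\]

Let $U$ be a subgroup not contained in the abelian subgroup $C=C_B(A)\times A$. After conjugation, $U$ contains some $b\in B\setminus C_B(A)$. Let $g=b_1x\in G$, with $b_1\in B$ and $x\in A$. Then $b^g=b^x$, so $x\in\gen{b,b^g}\leq\gen{U,U^g}$. Taking $g\in U$, we see that $U=(U\cap B)(U\cap A)$. By (2), $B$ therefore normalizes $U$. Hence $U^g=U^x$ for arbitrary $g$, and $U$ is pronormal. Since $C$ centralizes all remaining subgroups, $C\subseteq\Npro(G)$ and $G\in\X$.
\end{proof}

\begin{rem}
The non-abelian subgroups of these groups are pronormal, so the groups also belong to the class studied in \cite{BFT}. Their centre contains $C_B(A)$ and is therefore non-periodic. Consequently, the centreless group in \cite[Example 4.11]{ITZ} is not an $\X$-group, contrary to what is stated there. This can be seen directly. In the notation of that example, $z=x^{p_1p_2}$ centralizes $H_1\times H_2$. The element $b_2$ does not pronormalize $\gen{b_1,a_2z}$, and $b_1$ does not pronormalize $\gen{a_1z}$.
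\end{rem}

\section{The insoluble case}

We can now dispense with the hypothesis of being locally c-graded.

\begin{theo}\label{dichotomy}
A locally graded $\X$-group is locally finite or metabelian.
\end{theo}
\begin{proof}
If the group is periodic, its finitely generated subgroups are finite by Theorem \ref{cbf}. If not, it is metabelian by Theorem \ref{nonperiodic}.
\end{proof}

For locally c-graded groups, and in particular for locally finite groups, the next statement is \cite[Theorem 5.23]{ITZ}. (The requirement that $q$ be prime when it is not a power of $5$ is omitted there, but appears in \cite[Theorem 5.6]{ITZ}.)

\begin{theo}\label{main}
An insoluble locally graded group $G$ belongs to $\X$ if and only if it has one of the following forms, where $H$ is periodic and $\pi(H)\cap\pi(K)\subseteq\{2\}$.
\begin{itemize}
\item[\textnormal{(1)}] $G=H\times K$, where $H\in\X_0$ and $K$ is isomorphic to one of
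\begin{itemize}
\item $J_1$, or $\operatorname{PSL}(2,2^p)$ with $p$ prime\textnormal;
\item $\operatorname{PSL}(2,q)$ or $\operatorname{SL}(2,q)$, where $q\geq5$ is a prime with $q\equiv\pm3\pmod 8$, or $q=5^p$ with $p$ an odd prime.
\end{itemize}
If $Z(K)\neq\{1\}$, the $2$-subgroups of $H$ are required to be elementary abelian.
\item[\textnormal{(2)}] $G=C\ltimes(H\times K)$, where $K\simeq\operatorname{PSL}(2,2^p)$ for a prime $p>3$, both $H$ and $K$ are normal in $G$, $C$ is a cyclic $p$-group with $[C,K]\neq\{1\}$, and $C\ltimes H\in\X_0$.
\end{itemize}
\end{theo}
\begin{proof}
If $G\in\X$, then $G$ is locally finite by Theorem \ref{dichotomy}. If $G$ has form (1) or (2), then $H$ is periodic and metabelian by (F3), so $G$ is again locally finite. Hence both implications reduce to the locally finite case quoted above.
\end{proof}

\begin{cor}\label{simple}
Every locally graded $\X$-group is soluble-by-finite. In particular, every simple locally graded $\X$-group is finite.
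\end{cor}
\begin{proof}
In Theorem \ref{main}, the subgroup $H$ is normal, metabelian and of finite index.
\end{proof}

A locally graded group is periodic and soluble, non-periodic, or insoluble. So Theorems \ref{periodic}, \ref{nonperiodic} and \ref{main} together characterize all locally graded $\X$-groups. Tarski monsters show that ``locally graded'' cannot be dropped from Theorems \ref{dichotomy} and \ref{main}.

\end{document}
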